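\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bW}{\langle\langle W\vert}
\newcommand{\kV}{\vert V\rangle\rangle}
\begin{document}
\title{When is a matrix-product steady-state a superposition of Bernoulli shock measures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all positive values of the six rates of the generalized coagulation-decoagulation system with reflecting boundaries for which the steady-state has a finite-dimensional matrix-product form. This happens only if a Bernoulli measure is stationary or both shock fronts perform simple random walks. For all other rates no representation of any finite dimension exists, and the number of fronts in the shock expansion diverges with the system size. We also settle the problem, posed by Jafarpour and Aghamohammadi, of whether a finite-dimensional representation always implies a superposition of Bernoulli shock measures with a bounded number of fronts. It does not, and we give a two-dimensional counterexample. For every nearest-neighbor system with a unique steady-state on a ring, the implication holds exactly when that steady-state is a Bernoulli measure.
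\end{abstract}
\maketitle

\section{Introduction}

Two methods account for many of the exactly known steady-states of one-dimensional driven-diffusive systems. The first looks for rates at which the fronts of a Bernoulli shock measure move as random walkers, and builds the steady-state as a superposition of such measures \cite{KJS,PS,Bal}. The second writes the stationary weights as products of operators which obey a quadratic algebra \cite{BE}. Infinite-dimensional operators always exist \cite{KS}, whereas finite matrices have been found only on special manifolds of rates.

The two methods tend to succeed on the same manifolds. A single random-walking front leads to a two-dimensional representation \cite{JM}. The finite-dimensional representations of the open exclusion process give convex combinations of Bernoulli shock measures \cite{NS}.

Jafarpour and Aghamohammadi studied this connection for a system with reflecting boundaries and the reactions
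\begin{equation}
\label{rules}
\begin{array}{llcll}
\emptyset A\to A\emptyset & \mbox{with rate }\omega_{32}, &\quad& A\emptyset\to\emptyset A & \mbox{with rate }\omega_{23},\\
AA\to A\emptyset & \mbox{with rate }\omega_{34}, && AA\to\emptyset A & \mbox{with rate }\omega_{24},\\
\emptyset A\to AA & \mbox{with rate }\omega_{42}, && A\emptyset\to AA & \mbox{with rate }\omega_{43}.
\end{array}
\end{equation}
Here $A$ is a particle and $\emptyset$ a vacancy. They imposed the two constraints
\begin{equation}
\label{constraints}
\frac{\omega_{24}+\omega_{34}}{\omega_{42}+\omega_{43}}=\frac{\omega_{23}}{\omega_{43}}=\frac{\omega_{32}}{\omega_{42}}
\end{equation}
and found a four-dimensional representation \cite{JA1}, which extends that of \cite{HSP}. In \cite{JA2} they used it to expand the steady-state in shock measures with two fronts. They suggested that a finite-dimensional representation signals a shock expansion in any one-dimensional reaction-diffusion system, and left this as an open problem. Their results also leave open what happens to (\ref{rules}) when (\ref{constraints}) fails.

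To our knowledge neither question has been answered. The rank test of Hieida and Sasamoto \cite{HS} examines one dimension at a time, so no finite computation with it excludes all dimensions. The local characterization of matrix-product eigenstates in \cite{GMSV} assumes injective tensors, and the triangular matrices of shock solutions are not injective. A canonical form for matrix-product states with a boundary is given in \cite{FAPC}, but it does not decide for which rates such a state is stationary.

In this paper we answer both questions. In Sec.~\ref{sec:evol} we derive the evolution of shock measures without any constraint. In Sec.~\ref{sec:steady} we classify the steady-states of (\ref{rules}) for all positive rates. In Sec.~\ref{sec:equiv} we consider an arbitrary nearest-neighbor system, determine when the two methods are equivalent, and give a system for which they are not. Section~\ref{sec:open} extends the classification to boundaries which inject particles. The main technical argument is given in the Appendices.

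\section{Temporal evolution of shocks for arbitrary rates}
\label{sec:evol}

All six rates in (\ref{rules}) are taken to be positive. On $L$ sites the master equation is $\frac{d}{dt}\vert P\rangle=H\vert P\rangle$ with $H=\sum_{k=1}^{L-1}h_{k,k+1}$. In the basis $(00,01,10,11)$,
\begin{equation}
h=\begin{pmatrix}
0&0&0&0\\
0&-\omega_{32}-\omega_{42}&\omega_{23}&\omega_{24}\\
0&\omega_{32}&-\omega_{23}-\omega_{43}&\omega_{34}\\
0&\omega_{42}&\omega_{43}&-\omega_{24}-\omega_{34}
\end{pmatrix}.
\end{equation}
Let $\Omega=\omega_{24}+\omega_{34}+\omega_{42}+\omega_{43}$ and
\begin{equation}
\rho=\frac{\omega_{42}+\omega_{43}}{\Omega},\qquad \bar\rho=1-\rho,\qquad
u=\begin{pmatrix}1\\0\end{pmatrix},\qquad v=\begin{pmatrix}\bar\rho\\ \rho\end{pmatrix}.
\end{equation}
We write tensor products of $u$ and $v$ as words. A word is a Bernoulli shock measure with densities $0$ and $\rho$, and its \emph{fronts} are the bonds carrying $uv$ or $vu$. The $2^L$ words form a basis. The measures used in \cite{JA2} are the words $u^mv^ju^n$.

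Define
\begin{equation}
\label{param}
\begin{gathered}
\kappa=\frac{(\omega_{32}-\omega_{23})(\omega_{24}+\omega_{34})+\omega_{42}\omega_{34}-\omega_{43}\omega_{24}}{\Omega},\\
a=\frac{\omega_{42}}{\rho},\quad b=\bar\rho a-\kappa,\quad x=\omega_{32}-\bar\rho a,\qquad
c=\frac{\omega_{43}}{\rho},\quad d=\bar\rho c+\kappa,\quad y=\omega_{23}-\bar\rho c .
\end{gathered}
\end{equation}
Direct multiplication gives $h\,uu=0$, $h\,vv=\kappa(vu-uv)$ and
\[
h\,uv=x(vu-uv)+a(vv-uv)+\bar\rho a(uu-uv).
\]
Reflection of the lattice gives $h\,vu$. It acts on the parameters by $x\leftrightarrow y$, $a\leftrightarrow c$, $b\leftrightarrow d$ and $\kappa\to-\kappa$.

Let $g$ be the one-site matrix with $gu=0$ and $gv=\kappa(u-v)$, and put $\tilde h=h+g\otimes\mathcal I-\mathcal I\otimes g$. The added terms telescope, so that
\begin{equation}
\label{evol}
\begin{gathered}
H=-g_1+\sum_{k=1}^{L-1}\tilde h_{k,k+1}+g_L,\qquad \tilde h\,uu=\tilde h\,vv=0,\\
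\tilde h\,uv=x\,vu+a\,vv+b\,uu-\Gamma_1uv,\qquad
\tilde h\,vu=y\,uv+c\,vv+d\,uu-\Gamma_2vu,
\end{gathered}
\end{equation}
where $\Gamma_1=x+a+b$ and $\Gamma_2=y+c+d$. This change of basis is a thinning in the sense of \cite{SL}. The result has the form of an exclusion-voter process \cite{BFMP}, but its coefficients can be negative.

The constraints (\ref{constraints}) say that $x=y=0$. In that case $a,b,c,d,\kappa$ are the quantities $\delta_{1l},\delta_{1r},\delta_{2r},\delta_{2l},\bar\delta$ of \cite{JA2}. Otherwise a front can split into three, as in $uuvv\to uvuv$. We will use the identities
\begin{equation}
\label{ident}
b+d=\bar\rho(a+c),\qquad ad-bc=\kappa(a+c),\qquad
x+a>x+\bar\rho a=\omega_{32}>0,\qquad b+\bar\rho x=\bar\rho\,\omega_{23}+\rho\,\omega_{24}>0 .
\end{equation}

\section{Steady-state for arbitrary rates}
\label{sec:steady}

The empty lattice $u^L$ is stationary. The other configurations form one irreducible class, with a stationary distribution $\vert P^*_L\rangle$. Expand
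\begin{equation}
\vert P^*_L\rangle\propto\sum_{w\in\{u,v\}^L}\psi(w)\,w ,
\end{equation}
and let $N_L$ be the largest number of fronts of a word with $\psi(w)\neq0$. Adding a multiple of $u^L$ does not change $N_L$. The full lattice has positive probability and occurs only in the word $v^L$, so $\psi(v^L)\ne0$.

A \emph{matrix-product steady-state of dimension $M$} consists of complex $M\times M$ matrices $E,D$ and vectors $\bW,\kV$, independent of $L$, such that
\begin{equation}
\label{mps}
\vert\Psi_L\rangle=\bW X^{\otimes L}\kV,\qquad X=\begin{pmatrix}E\\ D\end{pmatrix},
\end{equation}
satisfies $H\vert\Psi_L\rangle=0$ for all $L\geq1$. For the system (\ref{rules}) we require that, for infinitely many $L$, it is not a multiple of $u^L$. Asking for stationarity only at large $L$ gives nothing new, because finitely many $\vert\Psi_L\rangle$ can be cancelled by adding a nilpotent block. As in \cite{JA2}, the coefficient of a word in (\ref{mps}) is obtained by replacing its letters with
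\[
X_u=E-\frac{\bar\rho}{\rho}D,\qquad X_v=\frac1\rho D .
\]

\begin{theorem}
\label{thm:main}
For the system (\ref{rules}) with positive rates and reflecting boundaries, exactly one of the following holds.
\begin{itemize}
\item[(i)] $\kappa=0$. Then $N_L=0$ and there is a matrix-product steady-state of dimension one.
\item[(ii)] $\kappa\neq0$ and $x=y=0$. Then $N_L=2$ for $L\ge3$ and there is a matrix-product steady-state of dimension four.
\item[(iii)] $\kappa\ne0$ and $(x,y)\neq(0,0)$. Then $N_L\to\infty$ and there is no matrix-product steady-state of any finite dimension.
\end{itemize}
\end{theorem}

The new statement is (iii). The solutions in (i) and (ii) are known \cite{KJS,JA1,JA2}, and we verify them for completeness. In case (i), $Hv^L=0$ by (\ref{evol}).

In case (ii) we have $b,d>0$ by (\ref{ident}) and its reflection. The coefficients found in \cite{JA2} can be written as
\begin{equation}
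\label{two}
\psi(u^mv^ju^n)=F_m(1-\bar\rho^{\,j})G_n\qquad(j\ge1),
\end{equation}
where $F_0=-b/\kappa$, $G_0=d/\kappa$, and $F_m=(b/a)^m$, $G_n=(d/c)^n$ for $m,n\geq1$. The sequences $F_m$ and $F_m\bar\rho^{-m}$ are eigenvectors of the motion of the left front, with eigenvalues $0$ and $-\rho\kappa/\bar\rho$. For the right front, $G_n$ and $G_n\bar\rho^{-n}$ have eigenvalues $0$ and $\rho\kappa/\bar\rho$. Since (\ref{two}) vanishes at $j=0$, all stationarity equations with $j\geq1$ hold. The equation for $u^L$ follows from conservation of probability. These coefficients are generated by
\begin{equation}
X_u=\begin{pmatrix}b/a&b/a&b/a&0\\0&0&0&d/c\\0&0&0&-d/c\\0&0&0&d/c\end{pmatrix},\qquad
\begin{array}{l}
X_v={\rm diag}(0,1,\bar\rho,0),\\[2pt]
\bW=(1,F_0,F_0,0),\\[2pt]
\kV=(0,G_0,-G_0,1)^T .
\end{array}
\end{equation}

In case (iii) it is not enough to observe that fronts split. The coefficients in (\ref{evol}) have both signs, so the words with more fronts could cancel, leaving a bound cluster of fronts. We exclude such clusters, whatever their width.

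\begin{proposition}
\label{prop}
Let the left boundary be reflecting, and allow any one-site term at the right boundary. Suppose that there is an $N$ such that, for infinitely many $L$, some stationary vector with $\psi(v^L)\ne0$ contains only words with at most $N$ fronts. Then $x\kappa=0$.
\end{proposition}

Appendix~\ref{app:red} isolates the cluster nearest to the boundary, and Appendix~\ref{app:eq} shows that its equations have no solution when $x\kappa\neq0$. The proposition and its reflection give $N_L\to\infty$ in case (iii). The absence of a finite-dimensional representation will follow from the bound (\ref{bound}) in the next section.

\section{Equivalence of the two approaches and its failure}
\label{sec:equiv}

Consider now any nearest-neighbor system with finitely many states $\sigma$ per site and
\[
H=h^{\rm left}_1+\sum_{k=1}^{L-1}h_{k,k+1}+h^{\rm right}_L .
\]
A Bernoulli shock measure is a product of one-site probability vectors, and its fronts are the bonds whose two factors differ. Every vector is a linear combination of such measures if the number of fronts is unrestricted. The problem of \cite{JA2} is therefore whether this number can be bounded independently of $L$. We allow arbitrary densities and coefficients, which may depend on $L$.

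Matrix-product steady-states are defined by (\ref{mps}), with one matrix $X_\sigma$ for each state and with $\vert\Psi_L\rangle\ne0$ for infinitely many $L$. Write $X_w=X_{w_1}\cdots X_{w_j}$ for a string $w$, possibly empty. The representation is \emph{minimal} if the vectors $X_w\kV$ span the auxiliary space and the vectors $\bW X_w$ span its dual. Any representation becomes minimal if we restrict it to the first span and then divide by the common kernel of the $\bW X_w$. This leaves $\vert\Psi_L\rangle$ unchanged.

\begin{lemma}
\label{lem:alg}
For a minimal representation there are matrices $\bar X_\sigma$ of the same size such that
\begin{equation}
\label{algebra}
h(X\otimes X)=\bar X\otimes X-X\otimes\bar X,\qquad
\bW(h^{\rm left}X+\bar X)=0,\qquad (h^{\rm right}X-\bar X)\kV=0 .
\end{equation}
In particular, $\vert\Phi_L\rangle={\rm Tr}\,X^{\otimes L}$ is annihilated by the Hamiltonian of the ring of $L\ge3$ sites.
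\end{lemma}

\begin{proof}
For a non-empty string $w$, let $R_w$ be the component $w$ of $(H-h^{\rm left})X^{\otimes|w|}\kV$. Let $S_w$ be the component $w$ of $\bW(H-h^{\rm right})X^{\otimes|w|}$. Splitting $H$ at a site in state $\sigma$, stationarity of the configuration $w'\sigma w$ reads
\[
S_{w'\sigma}X_w\kV+\bW X_{w'}R_{\sigma w}=0 .
\]
If $\sum_wc_wX_w\kV=0$, then $\sum_wc_wR_{\sigma w}$ is annihilated by every $\bW X_{w'}$, so it is zero. Hence
\[
\bar X_\sigma X_w\kV:=R_{\sigma w}
\]
defines a linear map. Separating the first bond gives $R_{\sigma\tau w}=[h(X\otimes X)]_{\sigma\tau}X_w\kV+X_\sigma R_{\tau w}$, which is the bulk relation. The left boundary relation is the stationarity equation with $w'$ empty. The right one is the definition with $w$ empty. On a ring the bulk relation telescopes under the trace.
\end{proof}

This is the construction of Krebs and Sandow \cite{KS}, which we have shown to descend to the minimal representation. A formula for $\bar X$ was given in \cite{HS} when $M$ equals the number of site states, and the other cases were left open there.

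\begin{theorem}
\label{thm:gen}
For a minimal matrix-product steady-state of dimension $M$ the following are equivalent.
\begin{itemize}
\item[(a)] For some $N$, every $\vert\Psi_L\rangle$ is a linear combination of Bernoulli shock measures with at most $N$ fronts.
\item[(b)] The matrices $X_\sigma$ can be made upper triangular simultaneously.
\item[(c)] The ring states $\vert\Phi_L\rangle$, $L\geq3$, are invariant under all permutations of the sites.
\end{itemize}
When these hold, one can take $N=2M-2$. Moreover, each diagonal entry $\xi_i=((X_\sigma)_{ii})_\sigma$ of the triangular form gives a stationary vector $\xi_i^{\otimes L}$ on every ring, and at least one $\xi_i$ is non-zero.
\end{theorem}

\begin{proof}
Let $\mathcal J$ be the span of the matrices $X_w[X_\sigma,X_\tau]X_{w'}$. If a power of $\mathcal J$ vanishes, then (b) holds. Indeed, the subspaces $\mathcal J^k\mathbb C^M$ are invariant, and the $X_\sigma$ commute on their successive quotients. This step and the trace argument below are the classical criteria of McCoy and Radjavi \cite{RR}.

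(a)$\Rightarrow$(b). Antisymmetrize the two sites of each of $N+1$ disjoint bonds. This annihilates every shock measure with at most $N$ fronts, because one of the bonds carries equal factors. Applied to (\ref{mps}), it inserts $N+1$ commutators at arbitrary places. By minimality, $\mathcal J^{N+1}=0$.

(b)$\Rightarrow$(a). Expand (\ref{mps}) over weakly increasing sequences of matrix indices. Each term contains at most $M-1$ off-diagonal factors, separating at most $M$ blocks $\xi_i^{\otimes j}$. Each block is a symmetric tensor. Symmetric tensors are spanned by homogeneous Bernoulli measures, since a homogeneous polynomial which vanishes on all probability vectors is zero. Thus at most $2M-2$ fronts are needed.

(b)$\Rightarrow$(c). We have $\vert\Phi_L\rangle=\sum_i\xi_i^{\otimes L}$.

(c)$\Rightarrow$(b). For $Y\in\mathcal J$, condition (c) gives ${\rm Tr}\,Y^k=0$ for all $k\geq2$, so $Y$ is nilpotent. An algebra of nilpotent matrices can be made strictly triangular (Levitzki's theorem \cite{RR}). Hence $\mathcal J^M=0$.

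It remains to prove the statements about the $\xi_i$. They cannot all vanish, since then $\vert\Psi_L\rangle=0$ for $L\geq M$. Take $\xi=\xi_i\ne0$ and write
\[
h(\xi\otimes\xi)=T+e\otimes\xi+\xi\otimes e'+\lambda\,\xi\otimes\xi ,
\]
where $e,e'$ lie in a fixed complement of $\xi$ and $T$ lies in its tensor square. If $T$, $e+e'$ and $\lambda$ all vanish, then $\xi^{\otimes L}$ is stationary on every ring.

Otherwise take the first of these three quantities which is non-zero. On two adjacent sites, one site or no site respectively, place covectors which vanish on $\xi$ and detect this quantity. On the other sites place covectors which do not vanish on $\xi$. For large $L$ we can choose them so that every $\xi_j$ not parallel to $\xi$ is annihilated on three sites. The product of these covectors is non-zero on $H_{\rm ring}\xi^{\otimes L}$ and zero on $H_{\rm ring}\xi_j^{\otimes L}$ for all such $j$. The entries parallel to $\xi$ contribute to $\vert\Phi_L\rangle$ the vector $\xi^{\otimes L}$ times a sum of $L$-th powers of non-zero numbers. This sum is non-zero for infinitely many $L$, which contradicts Lemma~\ref{lem:alg}.
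\end{proof}

\begin{corollary}
\label{cor}
Consider any finite-dimensional matrix-product steady-state, with arbitrary boundary terms.
\begin{itemize}
\item[(1)] If the stationary vectors on every ring are spanned by homogeneous Bernoulli measures, then (a) holds.
\item[(2)] If every ring has a unique stationary distribution, then (a) holds if and only if these distributions are Bernoulli measures.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (1), and with it the sufficiency in (2), follows from Lemma~\ref{lem:alg} and (c). Conversely, (a) gives a non-zero stationary vector $\xi^{\otimes L}$. By uniqueness it is proportional to the stationary distribution, which is therefore a Bernoulli measure.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. On a ring the system (\ref{rules}) has two closed classes, and by (\ref{evol}) its stationary vectors are spanned by $u^L$ and $v^L$. In a minimal representation, every product of length at least three which contains both $X_u$ and $X_v$ therefore has zero trace. As in the step (c)$\Rightarrow$(b), the $M$-th power of the ideal generated by $X_uX_v$ and $X_vX_u$ vanishes. A word with at least $2M-1$ fronts has $M$ fronts on disjoint bonds, so its coefficient is zero. Hence
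\begin{equation}
\label{bound}
N_L\le 2M-2
\end{equation}
for every $L$ at which $\vert\Psi_L\rangle$ is not a multiple of $u^L$. In case (iii) this contradicts $N_L\to\infty$.

The condition in Corollary~\ref{cor} cannot be dropped. Let $\nu_1,\nu_2,\epsilon>0$ with $\epsilon\ne1$. Take the reactions $\emptyset\emptyset\to\emptyset A$ and $AA\to A\emptyset$ with rate $\nu_1\epsilon^2$, and their reverses with rate $\nu_1$. Add the mirror images of these four reactions with $\nu_2$ in place of $\nu_1$. Particles enter and leave with rate $\nu_1\epsilon$ at the left boundary and $\nu_2\epsilon$ at the right one. This is Glauber's chain \cite{Gl} for $\nu_1=\nu_2$, and the irreversible directed Ising chain \cite{Go} otherwise.

Its steady-state is known to be the Ising measure, which gives a factor $\epsilon$ to each pair of unequal neighbors. To check this with our boundary rates, let $n_k$ be the occupation numbers, $\tau_k=(2n_k-1)(2n_{k+1}-1)$ and $\tau_0=\tau_L=0$. Site $k$ flips with rate $\nu_1\epsilon^{1+\tau_{k-1}}+\nu_2\epsilon^{1+\tau_k}$, and the flip multiplies the weight by $\epsilon^{\tau_{k-1}+\tau_k}$. The gain minus the loss due to site $k$, divided by the weight, is $(\nu_1-\nu_2)(\epsilon^{1+\tau_k}-\epsilon^{1+\tau_{k-1}})$. These terms sum to zero. The measure has the form (\ref{mps}) with
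\begin{equation}
E=\begin{pmatrix}1&\epsilon\\0&0\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\ \epsilon&1\end{pmatrix},\qquad \bW=(1,1),\qquad\kV=(1,1)^T .
\end{equation}
This representation is minimal, so it satisfies the quadratic algebra (\ref{algebra}). Since $[E,D]^2=\epsilon^2(\epsilon^2-1)\mathcal I$, we find for $4m\le L$ that
\begin{equation}
\Big\langle\prod_{j=1}^{2m}(n_{2j}-n_{2j-1})\Big\rangle=\left(\frac{\epsilon^2(\epsilon^2-1)}{(1+\epsilon)^4}\right)^m\ne0 .
\end{equation}
The same average vanishes in every Bernoulli shock measure with fewer than $2m$ fronts. Every shock expansion of this two-dimensional matrix-product state thus needs at least $2\lfloor L/4\rfloor$ fronts, whatever densities and coefficients are used.

\section{Injection of particles at the boundaries}
\label{sec:open}

We return to (\ref{rules}) and let particles enter with rate $\alpha_i$ and leave with rate $\beta_i$. The index $i=1$ refers to the left boundary and $i=2$ to the right one. The boundary terms in (\ref{evol}) now change $u$ into $v$ with coefficient $\alpha_i/\rho$. They change $v$ into $u$ with coefficient
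\begin{equation}
\kappa_1=\beta_1-\frac{\bar\rho}{\rho}\alpha_1-\kappa,\qquad \kappa_2=\beta_2-\frac{\bar\rho}{\rho}\alpha_2+\kappa .
\end{equation}
If $\alpha_1>0$, the full lattice can be reached from every configuration. The steady-state is then unique and $\psi(v^L)\ne0$.

\begin{theorem}
\label{thm:open}
Let $\alpha_1>0$, and let the right boundary be injecting ($\alpha_2>0$) or reflecting ($\alpha_2=\beta_2=0$). A finite-dimensional matrix-product steady-state exists if and only if
\begin{itemize}
\item[(i)] $\kappa_1=\kappa_2=0$, or
\item[(ii)] the right boundary is reflecting and $\kappa_1=y=0$.
\end{itemize}
In all other cases $N_L\to\infty$.
\end{theorem}

\begin{proof}
In case (i), $v^L$ is stationary. In case (ii) we may assume $\kappa\neq0$, and we have the single-front solution of \cite{KJS,JM}. The words $v^{L-n}u^n$ are closed under (\ref{evol}). The currents between them vanish for the weights $G_n$, $n<L$, and $(\rho c/\alpha_1)G_L$. These weights are generated by
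\[
X_v=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad X_u=\frac dc\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad
\bW=\Big(1,\frac{\rho c}{\alpha_1}-1\Big),\qquad\kV=(G_0,1)^T .
\]

Conversely, suppose that $N_L$ is bounded along infinitely many $L$. By (\ref{bound}), whose proof allows any boundary terms, this is so whenever a finite-dimensional representation exists. At an injecting boundary this forces $\kappa_i=0$, as shown at the end of Appendix~\ref{app:eq}. At a reflecting right boundary $\kappa_2=\kappa$, and the reflection of Proposition~\ref{prop} gives $y\kappa_2=0$.
\end{proof}

\section{Conclusion}

For positive rates and reflecting boundaries, the coagulation-decoagulation system either has a matrix-product steady-state of dimension at most four or has none of finite dimension. The constraints (\ref{constraints}) are necessary as well as sufficient, unless a Bernoulli measure is stationary. Allowing larger matrices, or more fronts between the densities $0$ and $\rho$, produces no further solvable rates.

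The suggestion of \cite{JA2} is false for general reaction-diffusion systems, already in dimension two. It is true whenever the stationary vectors on a ring are spanned by Bernoulli measures, which covers both (\ref{rules}) and the exclusion process. When the steady-state on a ring is unique, this condition is also necessary. We have not determined how fast $N_L$ grows in case (iii) of Theorem~\ref{thm:main}. Our classification also leaves out vanishing bulk rates and boundaries which only extract particles.

\appendix

\section{Reduction to a half-line}
\label{app:red}

Assume the hypothesis of Proposition~\ref{prop}, and fix one stationary vector for each of the given lengths. Call a word of such a length \emph{present} if its coefficient $\psi$ is non-zero. A \emph{run} is a maximal block of equal letters. A run is \emph{proper} unless it is a run of $u$ which starts at site $1$.

For a letter $r\in\{u,v\}$, let $\bar r$ be the other letter. A \emph{half-line word} is an infinite word $wr^\infty\neq u^\infty$. Write it as $u^i\theta r^\infty$, where $i$ is the number of leading letters $u$ and $\theta$ is as short as possible. We call $i$ the \emph{offset} and the length of $\theta$ the \emph{width}. A non-empty $\theta$ begins with $v$ and ends with $\bar r$.

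The operator $\mathcal H=-g_1+\sum_{k\geq1}\tilde h_{k,k+1}$ acts on finite combinations of half-line words. We discard $u^\infty$, which it annihilates. One application of $\mathcal H$ raises the width by at most one, except that it can raise width $0$ to width $2$.

\begin{lemma}
\label{lem:red}
There are a letter $r$, integers $\ell\ge0$ and $I\geq\ell+10$, and finite combinations $\chi_0,\dots,\chi_3$ of half-line words of width at most $\ell$, with two properties:
\begin{itemize}
\item[(1)] $\chi_0$ contains a word of width $\ell$ and offset at most $I$;
\item[(2)] for $p=0,1,2$, the vectors $\mathcal H\chi_p$ and $\chi_{p+1}$ agree on all words of offset at most $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the largest integer such that, for every $m$, some present word has $K$ proper runs of length at least $m$. The words $v^L$ are present, so $1\le K\le N+1$. Fix $m_1$ such that no present word has $K+1$ proper runs of length at least $m_1$.

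An \emph{$m$-tail} is a finite word whose first run consists of at least $m$ letters $r$, and which has at least $K-1$ other runs of length at least $m$. By the definition of $K$, we can choose $r$ so that for every $m$ there is a present word $wt$, with $t$ an $m$-tail and $wr^\infty$ a half-line word.

For $m\geq m_1$ the word $wt$ already has $K$ long proper runs which meet $t$. The runs of $\theta$ are further proper runs, so each is shorter than $m_1$. The width of $wr^\infty$ is therefore at most $(N+1)m_1$. The largest width which occurs is non-increasing in $m$, so it equals a constant $\ell$ for all $m\geq m_0$, say. Thus
\begin{equation}
\label{star}
\psi(wt)=0\quad\mbox{if $t$ is an $m_0$-tail and $wr^\infty$ has width greater than $\ell$.}
\end{equation}

Choose a present word $w^*t^*$ such that $w^*r^\infty$ has width $\ell$ and $t^*$ is an $m$-tail with $m$ very large. Move $\ell+13$ letters $r$ from $t^*$ to $w^*$. We may assume that $t^*$ is still an $(8m_0+28)$-tail. Put $s=|w^*|$ and $I=s-\ell-3$. Then $I$ exceeds the offset of $w^*r^\infty$ by at least $\ell+10$. For each word $t$ of the same length as $t^*$, define
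\[
\chi_t=\sum_{|w|=s}\psi(wt)\,wr^\infty .
\]
By (\ref{star}), $\chi_t$ contains only widths up to $\ell$ if $t$ is an $m_0$-tail.

Let $t$ be a $(2m+4)$-tail with $m\geq m_0$. We claim that $\mathcal H\chi_t$ agrees, on offsets up to $I$, with a linear combination of vectors $\chi_{t'}$ in which each $t'$ is an $m$-tail. A word of such an offset with a letter $\bar r$ beyond site $s$ has width at least $\ell+4$, and occurs on neither side. For the other words $wr^\infty$, $|w|=s$, we split the stationarity equation of $wt$ into three parts. A word can contribute through a bond only if it has a front on that bond.

The left boundary and the bonds $(k,k+1)$ with $k<s$ give the corresponding terms of $\mathcal H\chi_t$.

A word which contributes through a bond with $s\le k\le s+m$ has the same offset as $w$, and has a letter $\bar r$ at site $k$ or $k+1$. Cut it after site $s+m+1$. The first part has width at least $s-I>\ell$ and the second is an $m$-tail, so its coefficient vanishes by (\ref{star}). The same bound on the width shows that the bonds $k\geq s$ contribute nothing to this component of $\mathcal H\chi_t$.

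The remaining bonds and the right boundary give terms $\psi(wt')$, with coefficients independent of $w$. Here $t'$ differs from $t$ on at most two adjacent sites, which are not among its first $m$ sites. Each long run of $t$ contains a block of $m$ letters which avoids these sites. For the first run we take the first $m$ letters. Two such blocks lie in different runs of $t'$. Indeed, either the letters between them are unchanged, or the updated bond lies between them and carries a front in $t'$. So $t'$ is an $m$-tail, and the claim follows.

Set $\chi_0=\chi_{t^*}$ and apply the claim three times.
\end{proof}

The lemma also holds for an injecting left boundary, with its boundary term in $\mathcal H$. In that case we call every run proper, admit the word $u^\infty$, and give every word offset $0$. The width is then the position of the last $\bar r$, or $0$ if there is none. With these definitions the proof is unchanged.

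\section{Equations governing the cluster nearest to the boundary}
\label{app:eq}

We prove Proposition~\ref{prop} by assuming $x\kappa\ne0$ and excluding every value of $\ell$ in Lemma~\ref{lem:red}. Unprimed coefficients belong to $\chi_p$ and primed ones to $\chi_{p+1}$. All equations are used at offsets up to $I$ only.

\emph{Width $\ell=0$.} Here $r=v$. Let $\mu_j$ be the coefficient of $u^jv^\infty$. The word $u^{j-1}vuv^\infty$ is absent from $\chi_{p+1}$, so $x\mu_j=0$ for $j\geq1$. This holds for both $\chi_0$ and $\chi_1$. The equation for $uv^\infty$ then reads $0=\mu_1'=-\kappa\mu_0$. Hence $\chi_0$ has no word of offset at most $I$, a contradiction.

\emph{Width $\ell=1$.} Here $r=u$. Let $\mu_j$ be the coefficient of $u^{j-1}vu^\infty$. The absence of width $2$ gives $a\mu_{j+1}+c\mu_j=0$, and likewise for $\mu'_j$. In particular $\mu_1\neq0$ in $\chi_0$. We also have
\[
\mu_1'=x\mu_2+(\kappa-\Gamma_2)\mu_1,\qquad \mu_2'=y\mu_1+x\mu_3-(\Gamma_1+\Gamma_2)\mu_2 .
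\]
The condition $a\mu_2'+c\mu_1'=0$ becomes $ay+c(\Gamma_1+\kappa)=0$. By (\ref{param}) the left side equals $a\omega_{23}+c\omega_{32}+\rho ac$, which is positive.

\emph{The widest words for $\ell\geq2$.} Write the part of $\chi_p$ of width $\ell$ and offset $i$ as $u^iv\,\phi_i\,\bar r\,r^\infty$, where $\phi_i$ is a tensor on $\ell-2$ sites. Define
\[
\zeta=xu+av,\qquad
\eta=\eta_uu+\eta_vv=\begin{cases}bu+xv,& r=v,\\ yu+cv,& r=u.\end{cases}
\]
Both vectors are non-zero. A word widens only through $uv\to v\otimes\zeta$ at its left end or $\bar rr\to\eta\otimes\bar r$ at its right end. The absence of width $\ell+1$ therefore gives
\begin{equation}
\label{top}
\zeta\otimes\phi_{i+1}+\phi_i\otimes\eta=0\qquad(0\le i\le I).
\end{equation}
So the $\phi_i$ are all zero or all non-zero, and for $\chi_0$ they are non-zero. If $\phi_{i+1}$ begins with $n<\ell-2$ factors $\zeta$, then (\ref{top}) shows that $\phi_i$ begins with $n+1$ such factors. Hence $\phi_0$ and $\phi_1$ are multiples of $\zeta^{\otimes(\ell-2)}$. Using (\ref{top}) again, we find a number $z\ne0$ such that
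\begin{equation}
\label{geo}
\eta=-z\zeta,\qquad \phi_i=\lambda_pz^i\zeta^{\otimes(\ell-2)}\quad(p=0,1,2),\qquad\lambda_0\neq0 .
\end{equation}
In particular $\eta_u/\eta_v=x/a$. This means $ab=x^2$ if $r=v$, and $ay=cx$ if $r=u$.

\emph{Width $\ell=2$.} The $\phi_i$ are numbers. Let $\mu_j$, $j\ge1$, be the coefficient of $u^{j-1}\bar r\,r^\infty$. For $i\geq0$ and $j\geq2$, Eq.~(\ref{evol}) gives in the case $r=v$
\begin{equation}
\label{eqv}
\begin{aligned}
\phi_i'&=x\mu_{i+1}-(2\Gamma_1+\Gamma_2)\phi_i+\delta_{i,0}(\Gamma_1+\kappa)\phi_0,\\
\mu_j'&=b\mu_{j-1}-\Gamma_1\mu_j+a\mu_{j+1}+(b+d)\phi_{j-2}+y\phi_{j-1}+(a+c)\phi_j-\delta_{j,2}(b+\kappa)\phi_0,
\end{aligned}
\end{equation}
and in the case $r=u$
\begin{equation}
\label{equ}
\begin{aligned}
\phi_i'&=c\mu_{i+1}+a\mu_{i+2}-(\Gamma_1+\Gamma_2)\phi_i+\delta_{i,0}(\Gamma_1+\kappa)\phi_0,\\
\mu_j'&=y\mu_{j-1}-(\Gamma_1+\Gamma_2)\mu_j+x\mu_{j+1}+b\phi_{j-2}+d\phi_{j-1}-\delta_{j,2}(b+\kappa)\phi_0 .
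\end{aligned}
\end{equation}
Call a sequence \emph{regular} if it has the form $(C_1+C_2j)z^j$. By (\ref{geo}), the first equation of each pair with $i\geq1$ shows that $\mu_j$ equals a regular sequence $\hat\mu_j$ for $j\geq2$. For $r=u$ we use here that $z=-c/a$. The sequence $\hat\mu_j$ satisfies that equation without its Kronecker term also at $i=0$. Therefore
\[
\eta_v(\mu_1-\hat\mu_1)=-(\Gamma_1+\kappa)\phi_0 .
\]
Now take $p=0$. The same argument applied to $\chi_1$ shows that $\mu'_j$ is regular for $j\geq2$. The right side of the second equation is regular for $j\geq3$, and a regular sequence is determined by two consecutive values. The irregular contribution at $j=2$ must thus vanish:
\[
\eta_u(\mu_1-\hat\mu_1)=(b+\kappa)\phi_0 .
\]
Since $\phi_0\neq0$ and $\eta_u/\eta_v=x/a$, the last two equations give
\[
0=x(\Gamma_1+\kappa)+a(b+\kappa)=(x+a)(x+\bar\rho a).
\]
This contradicts (\ref{ident}).

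\emph{The next equation for $\ell\geq3$.} Take $p=0$, and write the part of $\chi_0$ of width $\ell-1$ and offset $i$ as $u^iv\,\tilde\phi_i\,\bar r\,r^\infty$. For $i\geq1$ the words of width $\ell$ give
\begin{equation}
\label{next}
\phi_i'=\zeta\otimes\tilde\phi_{i+1}-z\,\tilde\phi_i\otimes\zeta
+\lambda_0z^i\Big[C\,\zeta^{\otimes(\ell-2)}+e_1\otimes\zeta^{\otimes(\ell-3)}+\zeta^{\otimes(\ell-3)}\otimes e_2
+\sum_{n=0}^{\ell-4}\zeta^{\otimes n}\otimes\tilde h(\zeta\otimes\zeta)\otimes\zeta^{\otimes(\ell-4-n)}\Big].
\end{equation}
The constant $C$ collects the diagonal terms of the two bonds which join $\theta$ to its surroundings. The vector $e_1$ comes from the part of $\tilde h(v\otimes\zeta)$ which keeps the first letter $v$. The vector $e_2$ comes from the part of $\tilde h(\zeta\otimes\bar r)$ which keeps the last letter $\bar r$. Explicitly,
\[
e_1=x(cv-\Gamma_2u),\qquad e_2=\begin{cases}a(du-\Gamma_2v),&r=v,\\ x(av-\Gamma_1u),&r=u.\end{cases}
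\]
Let $f$ be the covector with $f(u)=a$ and $f(v)=-x$, so that $f(\zeta)=0$.

\emph{Width $\ell=3$.} Applying $f$ to (\ref{next}) and using (\ref{geo}) gives $f(e_1+e_2)=0$. For $r=v$ we have $x^2=ab$, and so
\[
f(e_1+e_2)=a^2d-cx^2=a(a+c)\kappa\ne0 .
\]
For $r=u$ we have $ay=cx$, and so
\[
f(e_1+e_2)=-x\big[(a+c)x+a(\Gamma_1+\Gamma_2)\big]=-x(a+c)\big[(x+a)+(x+\bar\rho a)\big]\ne0 .
\]
Both computations use (\ref{ident}), and both give a contradiction.

\emph{Width $\ell\geq4$.} Since $\tilde h(\zeta\otimes\zeta)=xa(\tilde h\,uv+\tilde h\,vu)$, we have
\[
\Theta:=(f\otimes f)\,\tilde h(\zeta\otimes\zeta)=xa(a+c)(x+a)(x+\bar\rho a)\ne0 .
\]
Choose a covector $f_0$ with $f_0(\zeta)=1$. For $0\le n\le\ell-5$ put
\[
q_n=\big(f_0^{\otimes n}\otimes f\otimes f\otimes f_0^{\otimes(\ell-5-n)}\big)\,\tilde\phi_{\ell-3-n},
\]
and set $q_{-1}=q_{\ell-4}=0$. For $0\le n\le\ell-4$, apply $f_0^{\otimes n}\otimes f\otimes f\otimes f_0^{\otimes(\ell-4-n)}$ to (\ref{next}) at $i=\ell-3-n$. The left side vanishes by (\ref{geo}). In the bracket only the $n$-th term of the sum survives. Thus
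\[
0=q_{n-1}-zq_n+\lambda_0z^{\ell-3-n}\Theta .
\]
Multiply by $z^n$ and sum over $n$. The terms with $q_n$ cancel and leave $(\ell-3)\lambda_0z^{\ell-3}\Theta=0$, which is impossible. This proves Proposition~\ref{prop}.

\emph{An injecting boundary.} Let $\alpha_1>0$, with no assumption on $x$ or $\kappa$, and use the second form of Lemma~\ref{lem:red}. If $\ell\geq1$, write the widest part of $\chi_0$ as $\phi\,\bar r\,r^\infty$ with $\phi\ne0$. The absence of width $\ell+1$ gives $\phi\otimes\eta=0$. This is impossible, because $c>0$ and $b+\bar\rho x>0$ imply $\eta\ne0$. So $\ell=0$ and $\chi_0$ is a non-zero multiple of $r^\infty$. The boundary coefficient of $r\to\bar r$ must then vanish. Since $\alpha_1>0$, we conclude that $r=v$ and $\kappa_1=0$, as required in Theorem~\ref{thm:open}.

\begin{thebibliography}{99}
\bibitem{KJS} K. Krebs, F. H. Jafarpour and G. M. Sch\"utz, New J. Phys. {\bf 5}, 145 (2003), arXiv:cond-mat/0307680.
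\bibitem{PS} M. Paessens and G. M. Sch\"utz, New J. Phys. {\bf 6}, 120 (2004).
\bibitem{Bal} M. Bal\'azs, arXiv:2607.12795.
\bibitem{BE} R. A. Blythe and M. R. Evans, J. Phys. A {\bf 40}, R333 (2007), arXiv:0706.1678.
\bibitem{KS} K. Krebs and S. Sandow, J. Phys. A {\bf 30}, 3165 (1997).
\bibitem{JM} F. H. Jafarpour and S. R. Masharian, arXiv:0707.4341.
\bibitem{NS} E. Nestoridi and D. Schmid, arXiv:2307.13577.
\bibitem{JA1} F. H. Jafarpour and A. Aghamohammadi, arXiv:0804.2524.
\bibitem{HSP} H. Hinrichsen, S. Sandow and I. Peschel, J. Phys. A {\bf 29}, 2643 (1996), arXiv:cond-mat/9510104.
\bibitem{JA2} F. H. Jafarpour and A. Aghamohammadi, arXiv:0810.0539.
\bibitem{HS} Y. Hieida and T. Sasamoto, arXiv:cond-mat/0403235.
\bibitem{GMSV} J. Garre Rubio, A. Moln\'ar, N. Schuch and F. Verstraete, arXiv:2603.28349.
\bibitem{FAPC} M. Florido-Llin\`as, \'A. M. Alhambra, D. P\'erez-Garc\'ia and J. I. Cirac, arXiv:2512.11968.
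\bibitem{SL} A. Sudbury and P. Lloyd, Ann. Probab. {\bf 25}, 96 (1997).
\bibitem{BFMP} V. Belitsky, P. A. Ferrari, M. V. Menshikov and S. Yu. Popov, Bernoulli {\bf 7}, 119 (2001).
\bibitem{RR} H. Radjavi and P. Rosenthal, \emph{Simultaneous Triangularization} (Springer, New York, 2000).
\bibitem{Gl} R. J. Glauber, J. Math. Phys. {\bf 4}, 294 (1963).
\bibitem{Go} C. Godr\`eche and A. J. Bray, arXiv:0911.4011; C. Godr\`eche, arXiv:1102.0141.
\end{thebibliography}
\end{document}
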